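# Linearizable submanifolds and symmetric algebras

Claude

*Autonomous unpublished manuscript*

**Abstract:** Abate, Bracci and Tovena proved that a complex submanifold is $k$-linearizable if and only if it is $k$-splitting and $(k-1)$-comfortably embedded. We give a short self-contained proof, valid for every order and codimension. The linearization is given by one global formula and is multiplicative by construction, so neither special atlases nor cohomology are needed. The normal form of the changes of coordinates and the two obstruction classes follow as corollaries.

## 0. Introduction

This note concerns the comparison, up to a finite order $k$, between a neighbourhood of a complex submanifold $S$ in a complex manifold $M$ and a neighbourhood of the zero section in the normal bundle $N_S$. When the two $k$-th infinitesimal neighbourhoods are isomorphic, $S$ is called *$k$-linearizable*. The problem goes back to Grauert [G] and Griffiths [Gr]. For curves in surfaces it was taken up by Camacho, Movasati and Sad [CMS].

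Abate, Bracci and Tovena [ABT] separated $k$-linearizability into two conditions on the ideal sheaf $\mathcal I$ of $S$. The first asks that the ring morphism $\mathcal O_M/\mathcal I^{k+1}\to\mathcal O_S$ have a right inverse, in which case $S$ is *$k$-splitting*. Such an inverse turns the projections
$$
\mathcal I/\mathcal I^{k+1}\longrightarrow\mathcal I/\mathcal I^{k}\longrightarrow\cdots\longrightarrow\mathcal I/\mathcal I^{2}
$$
into morphisms of $\mathcal O_S$-modules. The second condition asks that each of them have a linear right inverse, in which case $S$ is *$(k-1)$-comfortably embedded*. Their main result [ABT, Theorem 4.1] is that the two conditions together are equivalent to $k$-linearizability.

Their proof of sufficiency assembles an isomorphism of modules by induction, and then checks in local coordinates that it preserves products. The check takes place in a comfortable atlas, whose existence rests on two further inductive normalizations of the changes of coordinates [ABT, Theorems 2.1 and 3.5]. Li [L] quotes the theorem and applies it to asymptotically conical Kähler metrics. Calaque, Căldăraru and Tu [CCT, §5.3] recover the obstructions to splitting and to linearization, for smooth algebraic varieties, from an $L_\infty$-algebroid structure on the shifted normal bundle. Yu [Y] has a parallel construction for complex manifolds. A related sufficient condition for formal neighbourhoods is stated by Ballard [Bal, Lemma 3.14 and the comments following it].

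Here we compose the given right inverses into a single map $\mathcal I/\mathcal I^2\to\mathcal I/\mathcal I^{k+1}$ and extend it to the symmetric algebra. The extension preserves products by definition, and it is bijective because it preserves leading terms. This device is classical. It identifies a complete regular local ring having a coefficient field with a ring of power series (see [AM, Lemma 10.23 and Chapter 11], and [EGA, §19.5] for a relative version), and its exterior analogue occurs in Batchelor's theorem on supermanifolds [Bat]. Our contribution is the observation that the two conditions of [ABT] provide, globally on $S$, exactly the data it needs. The normalization of atlases can therefore be dropped from the proof.

Section 1 contains the definitions and the one consequence of Taylor's formula that we use. The theorem is proved in Section 2. Section 3, which is not needed for the proof, derives the special atlases and the obstruction classes from it.

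## 1. Splitting and comfortably embedded submanifolds

Let $S$ be a complex submanifold, not necessarily closed, of codimension $m$ in a complex manifold $M$ of dimension $n$, and let $k\ge1$. After shrinking $M$ we may assume that $S$ is closed. All sheaves are regarded as sheaves on $S$, and statements about their elements refer to stalks. We write $\mathcal I$ for the ideal sheaf of $S$ in $M$, and $\mathcal I_N$ for that of the zero section in $N_S$. The map $f\mapsto df|_S$ identifies $\mathcal N^*=\mathcal I/\mathcal I^2$ with the sheaf of sections of $N_S^*$.

The next three definitions are those of [ABT].

**Definition 1.1:** A *$k$-th order lifting* is a morphism of sheaves of rings $\rho\colon\mathcal O_S\to\mathcal O_M/\mathcal I^{k+1}$ which is a right inverse of the projection onto $\mathcal O_S$. If one exists, $S$ is *$k$-splitting*.

A lifting $\rho$ makes $\mathcal O_M/\mathcal I^{k+1}$ an $\mathcal O_S$-algebra. Its ideals and their quotients thus become $\mathcal O_S$-modules, and on $\mathcal I^h/\mathcal I^{h+1}$ this is the usual structure. For $h\le k$ the sheaf $\mathcal I/\mathcal I^{h+1}$ is annihilated by $\mathcal I^k$. Its module structure therefore depends only on the induced $(k-1)$-th order lifting $\rho'=\rho \bmod \mathcal I^k$.

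**Definition 1.2:** The submanifold $S$ is *$(k-1)$-comfortably embedded* with respect to $\rho'$ if the exact sequences of $\mathcal O_S$-modules
$$
0\longrightarrow\mathcal I^h/\mathcal I^{h+1}\longrightarrow\mathcal I/\mathcal I^{h+1}\longrightarrow\mathcal I/\mathcal I^{h}\longrightarrow0 \tag{1.1}
$$
split for $1\le h\le k$. (The case $h=1$ is automatic.)

**Definition 1.3:** A *$k$-linearization* is an isomorphism of sheaves of rings $\psi\colon\mathcal O_{N_S}/\mathcal I_N^{k+1}\to\mathcal O_M/\mathcal I^{k+1}$ commuting with the projections onto $\mathcal O_S$. If one exists, $S$ is *$k$-linearizable*.

Put $\mathcal B_h=\operatorname{Sym}^h\mathcal N^*$, so that $\mathcal B_0=\mathcal O_S$. Let
$$
\mathcal B=\mathcal B_0\oplus\mathcal B_1\oplus\cdots\oplus\mathcal B_k
$$
be the symmetric algebra of $\mathcal N^*$ modulo the terms of degree greater than $k$.

**Lemma 1.1:**

(i) *For every $h\ge0$, multiplication defines an isomorphism $\mu_h\colon\mathcal B_h\to\mathcal I^h/\mathcal I^{h+1}$.*

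(ii) *There is a canonical isomorphism of rings $\mathcal B\cong\mathcal O_{N_S}/\mathcal I_N^{k+1}$, under which the projection onto $\mathcal B_0$ is the restriction to $S$.*

*Proof:* Take a chart *adapted* to $S$, that is, coordinates $z'=(z^1,\dots,z^m)$, $z''=(z^{m+1},\dots,z^n)$ in which $S=\{z'=0\}$. A germ at a point of $S$ has a unique expansion $f=\sum_{a\in\mathbb N^m}f_a(z'')\,(z')^a$, and it lies in $\mathcal I^h$ exactly when $f_a=0$ for $|a|<h$. So the monomials of degree $h$ in $z'$ form an $\mathcal O_S$-basis of $\mathcal I^h/\mathcal I^{h+1}$, and $\mu_h$ takes a basis to a basis.

The elements of $\operatorname{Sym}\mathcal N^*$ are the functions on $N_S$ that are polynomial along the fibres. The same expansion, with $z'$ linear coordinates on the fibres, shows that every germ is congruent modulo $\mathcal I_N^{k+1}$ to exactly one such polynomial of degree at most $k$. This gives (ii). ∎

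From now on we identify $\mathcal O_{N_S}/\mathcal I_N^{k+1}$ with $\mathcal B$.

## 2. $k$-linearizable submanifolds

The equivalence of (a) and (b) below is [ABT, Theorem 4.1].

**Theorem 2.1:** *Let $S$ be a complex submanifold of a complex manifold $M$, and let $k\ge1$. The following are equivalent:*

(a) *$S$ is $k$-linearizable;*

(b) *there is a $k$-th order lifting $\rho$ such that $S$ is $(k-1)$-comfortably embedded with respect to the induced $(k-1)$-th order lifting;*

(c) *there is a $k$-th order lifting $\rho$ for which the projection $\mathcal I/\mathcal I^{k+1}\to\mathcal I/\mathcal I^2$ has an $\mathcal O_S$-linear right inverse $\nu$.*

*Proof:* Write $\mathcal A=\mathcal O_M/\mathcal I^{k+1}$ and $\mathcal J=\mathcal I/\mathcal I^{k+1}$. Then $\mathcal J^{k+1}=0$, and $\mathcal J^i/\mathcal J^j=\mathcal I^i/\mathcal I^j$ for $0\le i\le j\le k+1$.

(a) ⇒ (b). Identify $\mathcal A$ with $\mathcal B$ by a $k$-linearization. Then $\mathcal J=\mathcal B_1\oplus\cdots\oplus\mathcal B_k$, and hence $\mathcal J^h=\mathcal B_h\oplus\cdots\oplus\mathcal B_k$. The inclusion of $\mathcal B_0$ is a $k$-th order lifting. For this lifting, (1.1) is the split sequence
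$$
0\longrightarrow\mathcal B_h\longrightarrow\mathcal B_1\oplus\cdots\oplus\mathcal B_h\longrightarrow\mathcal B_1\oplus\cdots\oplus\mathcal B_{h-1}\longrightarrow0 .
$$

(b) ⇒ (c). Let $\nu$ be the composition of the splitting morphisms $\mathcal I/\mathcal I^2\to\mathcal I/\mathcal I^3\to\cdots\to\mathcal I/\mathcal I^{k+1}$.

(c) ⇒ (a). Regard $\mathcal A$ as an $\mathcal O_S$-algebra through $\rho$. The linear map $\nu\colon\mathcal N^*\to\mathcal A$ extends to a morphism of $\mathcal O_S$-algebras $\psi\colon\operatorname{Sym}\mathcal N^*\to\mathcal A$, namely
$$
\psi(f\,u_1\cdots u_h)=\rho(f)\,\nu(u_1)\cdots\nu(u_h),\qquad f\in\mathcal O_S,\quad u_i\in\mathcal N^*. \tag{2.1}
$$
It maps $\mathcal B_h$ into $\mathcal J^h$, so it descends to a ring morphism $\psi\colon\mathcal B\to\mathcal A$ commuting with the projections onto $\mathcal O_S$. Since $\rho(f)$ represents $f$ modulo $\mathcal J$ and $\nu(u_i)$ represents $u_i$ modulo $\mathcal J^2$, we have
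$$
\psi(b)\bmod\mathcal J^{h+1}=\mu_h(b)\qquad\text{for } b\in\mathcal B_h,\quad 0\le h\le k. \tag{2.2}
$$

Each $\mu_h$ is bijective by Lemma 1.1. If $b\in\mathcal B$ is nonzero and $b_h$ is its nonzero component of lowest degree, then $\psi(b)\bmod\mathcal J^{h+1}=\mu_h(b_h)\ne0$. Thus $\psi$ is injective. Moreover (2.2) gives $\mathcal J^h=\psi(\mathcal B_h)+\mathcal J^{h+1}$ for $0\le h\le k$, whence $\mathcal A=\psi(\mathcal B)+\mathcal J^{k+1}=\psi(\mathcal B)$. So $\psi$ is a $k$-linearization. ∎

**Remark 2.1:** Call $(\rho,\nu)$ as in (c) a *pair of order $k$*, and call a $k$-linearization *normalized* if it induces the identity on $\mathcal N^*$. Since $\mathcal B_0$ and $\mathcal B_1$ generate $\mathcal B$, formula (2.1) is a bijection from pairs of order $k$ to normalized $k$-linearizations. Its inverse is $\psi\mapsto(\psi|_{\mathcal B_0},\psi|_{\mathcal B_1})$.

The proof also works one lifting at a time: a given $\rho$ satisfies (b) if and only if it extends to a $k$-linearization. This is relevant because being comfortably embedded can depend on the lifting [L].

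**Remark 2.2:** The morphism (2.1) is $\mathbb C$-linear exactly when $\rho$ is. The theorem and its proof therefore hold whether or not all morphisms of rings are required to be $\mathbb C$-linear.

The following example shows why we keep only the composition of the splittings.

**Example 2.1:** Let $S=\{0\}\subset\mathbb C$ and $k=3$. Split (1.1) by $z\mapsto z$ for $h=2$, and by $z\mapsto z$, $z^2\mapsto z^2+z^3$ for $h=3$. These splittings determine an isomorphism of modules $\mathbb C[v]/(v^4)\to\mathbb C[z]/(z^4)$ with $v\mapsto z$ and $v^2\mapsto z^2+z^3$, which is not multiplicative. A construction that uses all the splittings must thus first make them compatible with products, and in [ABT] the comfortable atlas does this. Formula (2.1) uses only $v\mapsto z$, so no compatibility is required.

## 3. Adapted atlases and obstruction classes

We now recover from Theorem 2.1 the two other descriptions of linearizability given in [ABT, Section 4]. In this section all morphisms are $\mathbb C$-linear, the index $r$ runs from $1$ to $m$, and $p$ runs from $m+1$ to $n$. We write $[f]_h$ for the class of $f$ modulo $\mathcal I^h$.

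An adapted chart $z$ defines, on the part of $S$ that it covers, a pair of any order $k$:
$$
\rho_z(f)=[f(z'')]_{k+1},\qquad \nu_z\Big(\sum_r f_r\,[z^r]_2\Big)=\Big[\sum_r f_r(z'')\,z^r\Big]_{k+1}.
$$

**Lemma 3.1:** *A pair $(\rho,\nu)$ of order $k$ coincides with $(\rho_z,\nu_z)$ if and only if*
$$
\rho(z^p|_S)=[z^p]_{k+1}\quad\text{and}\quad\nu([z^r]_2)=[z^r]_{k+1}\qquad\text{for all } p,\ r. \tag{3.1}
$$
*Every pair is of this form near every point of $S$.*

*Proof:* On stalks, liftings are local homomorphisms. Two liftings that agree on the coordinates of $S$ agree on polynomials, hence modulo every power of the maximal ideal. By Krull's intersection theorem they are equal. Once $\rho$ is fixed, $\nu$ is determined by its values on a basis. This proves the first assertion.

For the second, start from any adapted chart $w$, and choose germs $z^p$ and $z^r$ representing $\rho(w^p|_S)$ and $\nu([w^r]_2)$. Then $z^p\equiv w^p$ modulo $\mathcal I$ and $z^r\equiv w^r$ modulo $\mathcal I^2$. Hence $z$ is an adapted chart near the given point, and it satisfies (3.1). ∎

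**Corollary 3.2:** *The submanifold $S$ is $k$-linearizable if and only if it is covered by adapted charts $z_\alpha$ such that, along $S$,*
$$
z'_\beta\equiv a_{\beta\alpha}(z''_\alpha)\,z'_\alpha,\qquad z''_\beta\equiv\phi_{\beta\alpha}(z''_\alpha)\pmod{\mathcal I^{k+1}} \tag{3.2}
$$
*for some holomorphic matrices $a_{\beta\alpha}$ and holomorphic maps $\phi_{\beta\alpha}$.*

*Proof:* Condition (3.2) is (3.1) for the pair $(\rho_{z_\alpha},\nu_{z_\alpha})$ and the chart $z_\beta$. So it says that the local pairs glue to a global one. By Lemma 3.1 every global pair arises in this way, and Theorem 2.1 applies. ∎

Let $\mathcal T_S$ and $\mathcal N$ denote the tangent and normal sheaves of $S$.

**Corollary 3.3:** *Let $k\ge2$, and let $\psi'$ be a normalized $(k-1)$-linearization, with associated pair $(\rho',\nu')$. There are classes*
$$
\mathfrak g\in H^1(S,\mathcal T_S\otimes\operatorname{Sym}^k\mathcal N^*),\qquad \mathfrak h\in H^1(S,\mathcal N\otimes\operatorname{Sym}^k\mathcal N^*)
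$$
*such that:*

(i) *$\mathfrak g=0$ if and only if $\rho'$ is induced by a $k$-th order lifting;*

(ii) *$\mathfrak h=0$ if and only if $\nu'$ is induced by an $\mathcal O_S$-linear map $\mathcal N^*\to\mathcal I/\mathcal I^{k+1}$, for the module structure given by $\rho'$;*

(iii) *$\psi'$ is induced by a $k$-linearization if and only if both classes vanish.*

*Proof:* By Lemma 3.1 the pair $(\rho',\nu')$ comes locally from a chart, so both of its members extend locally to order $k$. The local extensions of $\rho'$ are obtained from any one of them by adding an arbitrary derivation $\mathcal O_S\to\mathcal I^k/\mathcal I^{k+1}$. Those of $\nu'$ are obtained by adding an arbitrary linear map $\mathcal N^*\to\mathcal I^k/\mathcal I^{k+1}$. By Lemma 1.1, the differences of local extensions are thus Čech cocycles with values in the two sheaves in the statement. Their classes $\mathfrak g$ and $\mathfrak h$ vanish exactly when the local extensions can be corrected so as to glue. This proves (i) and (ii).

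The module structure of $\mathcal I/\mathcal I^{k+1}$ depends only on $\rho'$. Hence any extension of $\rho'$ and any extension of $\nu'$ form a pair of order $k$, and (iii) follows from Remark 2.1. ∎
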